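\documentclass[aps,pre,amsmath,amssymb,onecolumn]{revtex4}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Nearly transparent nonlinear networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the backscattering of solitons in networks whose coefficients miss the transparency sum rule by a small amount $\ep$. The model is the cubic nonlinear Schr\"odinger equation on a finite metric tree with weighted Kirchhoff conditions. For a soliton of any amplitude and speed we prove that the reflection coefficient equals $\Gamma\ep^2+o(\ep^2)$, where $\Gamma$ is an explicit integral. The error is uniform over all times after the collision, including $t\to\infty$. The proof rests on a bound for the Lax pair at a vertex, which shows that outgoing radiation does not return. For a star graph the formula also shows how to retune the vertex when the sum rule cannot be met.
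\end{abstract}
\maketitle

\section{Introduction}

A branched waveguide is useful for carrying solitons only if its junctions send back little of the signal. Design rules that remove the backscattering are equalities between material constants, and no device satisfies them exactly. One therefore needs to know how much is reflected when such a rule is slightly violated, and whether the loss keeps growing after the soliton has passed.

The standard model is the nonlinear Schr\"odinger equation (NLSE) on a metric graph, with a nonlinearity coefficient $\beta_j$ on each bond. Sobirov \emph{et al.}~\cite{Sob} found that solitons split without reflection at a suitably weighted vertex if $1/\beta_1=1/\beta_2+1/\beta_3$, and extended this sum rule to trees and to some graphs with loops. The underlying reduction to the NLSE on a line is treated in Refs.~\cite{KP,KPG}. Yusupov, Sabirov, Ehrhardt and Matrasulov~\cite{YSEM} linked the sum rule to the transparent boundary conditions of the potential approach. They also computed the reflection coefficient $R$ of a star graph numerically, at a fixed time, and saw it vanish where the rule holds. Transparency conditions have since been derived for other equations \cite{Akr,Heat,GNN}.

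Less is known away from the sum rule. Fast solitons split according to the linear scattering matrix, both at a point impurity \cite{HMZ} and at a vertex \cite{ACFN}; this is proved for times of order $\ln v$, where $v$ is the speed. Sufficiently slow solitons are reflected by a large class of Kirchhoff graphs \cite{CN}. Long-time asymptotics are available for even solutions with a point impurity, which form an integrable problem \cite{DP}. At a general speed, soliton perturbation theory \cite{KM,Kaup} gives formal expressions for the radiation emitted at weak impurities and interfaces \cite{KM,KKC}. It does not control infinite times. In one dimension the radiation decays too slowly for the cubic term to be integrable in time, and it keeps interacting with the vertex.

In this paper we prove a quantitative form of the transparency statement of Ref.~\cite{YSEM}. For any finite tree, any perturbation of size $\ep$ of its transparent coefficients, and any moving soliton,
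\[
R(t)=\Gamma\ep^2+o(\ep^2)\qquad\text{uniformly for }\ \ln^2\ep\le t<\infty ,
\]
with $\Gamma$ given by Eq.~\eqref{Gamma}. The calculation of $\Gamma$ uses Kaup's squared eigenfunctions \cite{Kaup} and belongs to the perturbation theory just mentioned. The new ingredient is the control of all later times. For this we evaluate the time part of the Lax pair at the end of each bond, as in the method of Fokas \cite{FIS}, but we assume no decay of the boundary values.

Section II deals with a half-line and shows that outgoing waves stay on it, whatever happens at its end. Section III states and proves the reflection law on trees and applies it to the star graph. Section IV contains concluding remarks.

\section{Outgoing waves for the nonlinear Schr\"odinger equation on a half-line}

We write $\|\cdot\|$ for the $L^2$ norm, $\hat u(k)=\int e^{-ikx}u\,dx$ and $\br t=1+|t|$. In this section $q$ solves
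\be\label{nls}
iq_t+q_{xx}+2|q|^2q=0
\ee
for $x>0$, $t\ge t_0$. It is continuous in $H^2$, continuously differentiable in $L^2$, and satisfies $\|q(t)\|_{H^1}\le C_0$. No condition is imposed at $x=0$, so the half-line may be a bond of any graph. Its norm is $N(t)=\int_0^\infty|q|^2dx$.

Equation \eqref{nls} is the compatibility condition of $m_x=Um$, $m_t=Vm$, where \cite{FT}
\be\label{lax}
U=\begin{pmatrix}0&q\\-\bar q&-ik\end{pmatrix},\qquad
V=\begin{pmatrix}i|q|^2&iq_x-kq\\ i\bar q_x+k\bar q&ik^2-i|q|^2\end{pmatrix}.
\ee
For $k=\xi+i\eta$, $\eta>0$, the Jost solution $m=(A,B)^T$ is defined by
\be\label{volt}
A=1-\int_x^\infty qB\,dy,\qquad B=\int_x^\infty e^{ik(y-x)}\bar qA\,dy .
\ee
The Neumann series is dominated by $\exp(C\|q\|_*^2)$, where
\[
\|q\|_*=\inf\{\|q_1\|_{L^1}+\eta^{-1/2}\|q_2\|:\ q=q_1+q_2\}.
\]
Hence $m$ is analytic in $k$, and analytic in $(q,\bar q)$ for this norm. Every solution of the $x$-equation obeys $\pa_x|m|^2=2\eta|B|^2$, so $0<|m|\le1$. (This contractivity has recently been used to obtain time-uniform bounds in a forced Robin problem \cite{Robin}.) The vector $m_t-Vm$ solves the $x$-equation and tends to zero as $x\to\infty$, so it vanishes.

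When no value of $x$ is indicated, $A(t,k)$ and $B(t,k)$ are taken at $x=0$. For real $k$ they denote boundary values. From Eq.~\eqref{volt}, $A(iy)=1-N/y+o(1/y)$ as $y\to\infty$.

We use the following consequence of the Poisson formula. If $h\ge0$ is superharmonic in the upper half-plane and $yh(iy)\to\ell$, then $\int h(\xi+i\eta)\,d\xi\le\pi\ell$ for all $\eta\ge0$. Since $|B|^2\le1-|A|^2\le2\Re(1-A)$, the function $B$ belongs to the Hardy space of the upper half-plane. Taking $h=-\ln|A|$ gives
\be\label{logint}
\int_\R-\ln|m(t,\xi+i\eta)|\,d\xi\le\pi N(t).
\ee

\begin{lemma}\label{trace}
Let $\Im z>0$, $b(k)=(k-z)/(k-\bar z)$ and $\delta=|A(z)|\le1/2$. For every bounded interval $I$,
\be\label{tr}
\|B\|_{L^2(\R)}^2+\|A-b\|_{L^2(I)}^2\le2\pi(N-2\Im z)+C\delta ,
\ee
where $C$ depends only on $I$ and $C_0$. The inequality also holds with $b=1$ and $z=\delta=0$.
\end{lemma}

\begin{proof}
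Put $c=A(z)$ and $\tilde A=\frac{1-\bar c}{1-c}\,\frac{A-c}{1-\bar cA}$. Then $\tilde A(z)=0$, $|\tilde A|\le1$, $|\tilde A-A|\le C\delta$, and $1-|\tilde A|^2\ge(1-C\delta)|B|^2$. The function $\tilde A/b$ is analytic and bounded by one, and
\[
y\Re(1-\tilde A/b)(iy)\to N\frac{1-|c|^2}{|1-c|^2}-2\Im z .
\]
On the real axis $2\Re(1-\tilde A/b)=1-|\tilde A|^2+|\tilde A-b|^2$. Integrate this identity with the Poisson bound and use $\|B\|^2\le2\pi N$. For the last assertion take $\tilde A=A$.
\end{proof}

Let $G(T,k)$ be the propagator of $m_t=Vm$ at $x=0$ from time $t_0$ to time $T$, so that $m(T,k)=G(T,k)m(t_0,k)$. It is entire in $k$ and unitary for real $k$. The next lemma is the source of all uniformity in time.

\begin{lemma}\label{bound}
On every compact subset of $\{\Re k>0,\ \Im k\ge0\}$, the norm $\|G(T,k)\|$ is bounded by a constant that depends only on the subset and on $C_0$.
\end{lemma}

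\begin{proof}
Let $0<\xi_0\le\xi\le\xi_1$ and $0<\eta\le\eta_1$. The traceless matrix $V-ik^2/2$ has a Hermitian part $V_h$ of norm $\eta(\xi^2+|q|^2)^{1/2}\le C_1\eta$. Put
\[
s=\eta(t-t_0),\qquad D(s)=-\ln|m(t,k)|\ge0,\qquad \Psi=e^{-ik^2(t-t_0)/2}m .
\]
Then $\Psi$ solves the traceless system and $|\Psi|=e^{\xi s-D}$. Hence $|D'|\le2C_1$.

Let $Y$ be another solution of the traceless system, with $|Y(t_0)|=1$. Write $Y=c\Psi+Y^\perp$ with $Y^\perp$ orthogonal to $\Psi$. The Wronskian is constant, so $|Y^\perp|\le1/|\Psi|$. Differentiating $c=(Y,\Psi)/|\Psi|^2$ gives $c_t=2(V_hY^\perp,\Psi)/|\Psi|^2$, so $|c_t|\le2C_1\eta/|\Psi|^2$. With $s_T=\eta(T-t_0)$ we obtain
\be\label{GM}
\|G\|\le e^{D(0)}+2C_1\int_0^\infty e^{2D(s)-2\xi s}ds+e^{D(s_T)-2\xi s_T}\le Ce^{2M},
\ee
where $M(k)=\sup_{s\ge0}\,[D(s)-\xi_0s/2]\ge0$.

We next bound the distribution of $M$ in $\xi$ at fixed $\eta$. For $\ell>0$ put $\ell_j=\ell\,(1+\xi_0/(8C_1))^j$ and $s_j=2(\ell_j-\ell)/\xi_0$, $j\ge0$. If $M>\ell$, then $D(s)>\ell_j$ for some $j$ and some $s\in[s_j,s_{j+1}]$. This interval has length $\ell_j/(4C_1)$, so $D(s_j)>\ell_j/2$. By Eq.~\eqref{logint}, the set of $\xi$ with $M>\ell$ has measure at most $\sum_j2\pi C_0^2/\ell_j=C/\ell$. Therefore $\int_{\xi_0}^{\xi_1}M^{1/2}d\xi\le C$, uniformly in $\eta$.

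The function $h=\ln^+\|G(T,\cdot)\|$ is continuous and subharmonic, and it vanishes on the real axis. It remains subharmonic when redefined as zero in the lower half-plane. By Eq.~\eqref{GM}, $\iint h^{1/2}\le C$ over any fixed disc $|k-k_0|\le\rho$ inside $\Re k>0$, uniformly in $T$.

We finish with the Hardy--Littlewood argument for small powers (cf.~Ref.~\cite{FS}). Let $\omega$ be the maximum of $(\rho-|k-k_0|)^4h(k)$ on the disc. If $\omega>0$, it is attained at a point $k_1$ at some distance $d>0$ from the boundary. On $|k-k_1|\le d/2$ we have $h\le16\omega/d^4$. The mean value inequality gives
\[
\frac{\omega}{d^4}=h(k_1)\le\frac{4}{\pi d^2}\Big(\frac{16\omega}{d^4}\Big)^{1/2}\iint h^{1/2}.
\]
Thus $\omega\le C$, and $h(k_0)\le C\rho^{-4}$.
\end{proof}

We also need the linearization on the whole line about the soliton
\be\label{sol}
S(t,x)=a\sech\big(a(x-vt)\big)\,e^{i[vx/2+(a^2-v^2/4)t]},\qquad v>0 .
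\ee
In all proofs we scale to $a=1$, and we write $y=x-vt$, $\theta=\tanh y$, $p=k-v/2$. The linearized operator is
\[
L=\pa_t-i\pa_x^2-iW,\qquad W\phi=4|S|^2\phi+2S^2\bar\phi .
\]
Kaup's functions \cite{Kaup}
\be\label{XZ}
X=\frac{(p-i\theta)^2}{(p+i)^2}\,e^{-ikx+ik^2t},\qquad Z=\frac{S^2}{(p+i)^2}\,e^{-ikx+ik^2t}
\ee
solve the adjoint system
\[
X_t+iX_{xx}+4i|S|^2X+2i\bar S^2Z=0,\qquad Z_t-iZ_{xx}-4i|S|^2Z-2iS^2X=0 .
\]
Define a real-linear operator $E=E(t)$ by $e^{ik^2t}\widehat{E\phi}(k)=\int(X\phi-Z\bar\phi)\,dx$. Then
\be\label{inter}
(\pa_t-i\pa_x^2)E=EL .
\ee
Explicitly, $E=1+K$, with
\[
K\phi=-2J[(1+\theta)\phi]+J^2[(1+\theta)^2\phi+S^2\bar\phi],\qquad Jh(x)=\int_x^\infty e^{(1+iv/2)(x-x')}h(x')\,dx' .
\]
The operators $K$, $\pa_xK$ and $K\pa_x$ are bounded on $L^2$. They are localized in the following sense: their norms are $O(e^{-d/2})$ if the input or the output is restricted to $y<-d$.

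Let $Y_1,\dots,Y_4$ be the derivatives of the soliton with respect to phase, position, speed and amplitude. They satisfy $LY_l=0$, and they are $O(\br te^{-|y|/2})$ together with their $x$-derivatives. The functionals $\Lambda_l(\phi)=\Im\int\bar Y_l\phi\,dx$ obey $\pa_t\Lambda_l(\phi)=\Lambda_l(L\phi)$. The completeness of Kaup's functions is needed only in the following form.

\begin{lemma}\label{complete}
$\|\phi\|\le C\big(\|E\phi\|+\br t\sum_l|\Lambda_l(\phi)|\big)$ for all $\phi\in L^2(\R)$.
\end{lemma}

\begin{proof}
Divide $\phi$ and $u=E\phi$ by the phase factor of $S$. The definition of $E$ becomes
\[
(\pa_y+\theta)^2\phi+2\sech^2y\,\Re\phi=(1-\pa_y)^2u .
\]
The homogeneous solutions are the real combinations of $\sech y$ times $i$, $iy$, $\theta$ and $1-y\theta$. The difference $\phi-u$ solves the same equation with a source $h_1+h_2'$, where $\|h_1\|+\|h_2\|\le C\|u\|$. Apply variation of constants starting from $y=0$. The kernel and its $y'$-derivative are $O(\br{y-y'}e^{-|y-y'|})$, so $\phi$ is a homogeneous solution plus a term of norm $O(\|u\|)$.

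The form $\Im\int\bar\phi_1\phi_2$ is nondegenerate on the four homogeneous solutions. Indeed, $\int\sech^2y\,(1-y\theta)\,dy=\int y\theta\sech^2y\,dy=1$, and the other pairings vanish. These four solutions are combinations of the $Y_l$ with coefficients $O(\br t)$, which proves the claim.
\end{proof}

We can now show that outgoing waves stay on the half-line. The symbol $O(\ep^\infty)$ means $O(\ep^n)$ for every $n$.

\begin{prop}
Let $\ep\to0$ and $t_0=\ep^{-1/50}$, and let $q$ depend on $\ep$ with $C_0$ fixed. Assume that on $x>0$
\be\label{hyp}
q(t_0)=S(t_0)+\ep\phi+r,\qquad\|\phi\|\le Ct_0,\qquad\|r\|\le C\ep^{7/5}.
\ee
Extend $\phi$ by zero, and assume that $\|E\phi-e^{it_0\pa_x^2}f\|_{L^2(\R)}\to0$ for a fixed $f\in L^2(\R)$ with $\hat f=0$ on $k<0$. Then
\be\label{noreturn}
N(T)\ge N(t_0)-o(\ep^2)\qquad\text{uniformly in }T\ge t_0 .
\ee
The same holds if $S$ is omitted and $E=1$.
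\end{prop}

\begin{proof}
We treat the case with a soliton. In the other case take $b=b_0=1$ and $z=0$, and omit the discussion of the eigenvalue. Extend $q(t_0)$ by zero, absorbing the tail of $S$ on $x<0$ into $r$.

\emph{(i) The norm at time $t_0$.} The Jost solution of the soliton is $m=(p+i)^{-1}(p+i\theta,\ i\bar S)^T$. Its first component tends to $b_0=(p-i)/(p+i)$ as $x\to-\infty$. The Wronskian of $m$ with its first variation under $\delta q$ is
\be\label{var}
e^{ikx}(A\,\delta B-B\,\delta A)=\int_x^\infty e^{ikx'}(A^2\delta\bar q+B^2\delta q)\,dx' .
\ee
To the left of the support of $\delta q$, the right side equals $b_0^2\int\overline{E\delta q}\,e^{ikx'}dx'$, for $0\le\Im k<1/2$.

The simple zero $v/2+i$ of $b_0$ continues to a zero $z(q)$ of $A(-\infty,\cdot)$. This zero is a real-analytic function of $q$ in an $L^2$ neighborhood of $S$. By translation and phase invariance the bounds do not depend on $t_0$.

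We recall the trace formula \cite{FT}. If $q$ is a Schwartz function and $A(-\infty,\cdot)$ has a single simple zero $z$ in the upper half-plane and no real zeros, then
\[
\|q\|^2=2\Im z-\frac1{2\pi}\int_\R\ln(1-|\tilde B|^2)\,d\xi,\qquad\tilde B=\lim_{x\to-\infty}e^{i\xi x}B .
\]
It applies to $q=S+\kappa\,\delta q$ with $\delta q\in C_c^\infty$ and small real $\kappa$. By Eq.~\eqref{var}, $\tilde B=\kappa b_0\overline{\widehat{E\delta q}}+O(\kappa^2/\br\xi)$. This identifies the Taylor coefficients of $\|q\|^2-2\Im z(q)$ up to second order on a dense subspace. Hence, for all small $\delta q\in L^2$,
\[
\|S+\delta q\|^2-2\Im z(S+\delta q)=\|E\delta q\|^2+O(\|\delta q\|^3).
\]
In our case $A(t_0,\cdot)$ has a zero $z=v/2+i+O(\ep t_0)$, and
\be\label{N0}
N(t_0)=2\Im z+\ep^2\|f\|^2+o(\ep^2).
\ee
From now on $b$ is the Blaschke factor of this $z$.

\emph{(ii) Persistence of the eigenvalue.} On $0\le x\le vt_0/2$ we have $|q(t_0)|<\Im z/2$, by Eq.~\eqref{hyp} and the $H^1$ bound. At $k=z$,
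\[
\pa_x(|B|^2-|A|^2)\ge2\Im z\,|B|^2-4|q||A||B|,
\]
which is positive when $|A|\le|B|$. Since $A=0$ at $x=0$, the inequality $|A|\le|B|$ holds on the whole interval. There $\pa_x|m|^2\ge\Im z\,|m|^2$. As $|m|\le1$, we get $|m(t_0,z)|^2\le e^{-vt_0\Im z/2}$ at $x=0$. Lemma~\ref{bound} now gives
\be\label{eig}
|A(T,z)|=O(\ep^\infty)\qquad\text{uniformly in }T\ge t_0 .
\ee

\emph{(iii) The spectrum at time $t_0$.} Put $\eta_0=\ep^{1/10}$. On the line $\Im k=\eta_0$ expand $B$ about $S$ in the norm $\|\cdot\|_*$. The remainder is $O(\ep^2t_0^2/\eta_0)$, and the term linear in $r$ is $O(\ep^{7/5}\eta_0^{-1/2})$. Both are $o(\ep)$. At $x=0$ the soliton has $B=O(\ep^\infty)$ and $A=b_0+O(\ep^\infty)$. So Eq.~\eqref{var} gives, uniformly in $\xi$,
\[
B(t_0,\xi+i\eta_0)=\ep\,b_0(\xi+i\eta_0)\int\overline{E\phi}\,e^{-\eta_0x}e^{i\xi x}dx+o(\ep).
\]
The factor $e^{-\eta_0x}$ changes $E\phi$ by $o(1)$ in $L^2$. On $x<0$ this follows from the localization of $K$. On $x>0$ it follows from $\eta_0t_0\to0$. Hence
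\be\label{B0}
B(t_0,\xi+i\eta_0)=\ep\,b(\xi)\overline{\hat f(\xi)}\,e^{i\xi^2t_0}+o(\ep)
\ee
in $L^2(I)$, for every bounded $I$.

On the other hand, Eqs.~\eqref{tr} and \eqref{N0} give $\|B\|^2\le\ep^2\|\hat f\|^2+o(\ep^2)$ on the real axis. In the Hardy space,
\[
\|B-B(\cdot+i\eta_0)\|^2\le\|B\|^2-\|B(\cdot+i\eta_0)\|^2 .
\]
Letting $I$ increase, we see that the right side is $o(\ep^2)$ and that the norm outside $I$ is negligible. Therefore Eq.~\eqref{B0} holds for $B(t_0,\xi)$ itself, in $L^2(\R)$.

\emph{(iv) Later times.} We may assume $N(T)\le N(t_0)$. Fix $h\in C_c^\infty(0,\infty)$ and a bounded interval $I$ containing its support. By Eqs.~\eqref{tr}, \eqref{N0} and \eqref{eig}, the functions $B$ and $A-b$ are $O(\ep)$ in $L^2(I)$ at both times $t_0$ and $T$. For real $k$ the matrix $G$ is unitary and $G_{21}A(t_0)=B(T)-G_{22}B(t_0)$. Thus
\[
|G_{12}|=|G_{21}|\le|B(T)|+|B(t_0)|+|A(t_0)-b|,
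\]
and $G_{12}=O(\ep)$ in $L^2(I)$. Unitarity also gives
\[
\overline{B(t_0)}=G_{12}\overline{A(T)}+G_{22}\overline{B(T)} .
\]
Multiply by $b\,h\,e^{i\xi^2t_0}$ and integrate. Replacing $\overline{A(T)}$ by $\bar b$ costs $O(\ep^2)$, so
\be\label{pair}
\ep\Big|\int\hat fh\,d\xi\Big|\le\Big|\int G_{12}\,h\,e^{i\xi^2t_0}d\xi\Big|+\|h\|\,\|B(T)\|+o(\ep).
\ee
Extend $h$ to the upper half-plane as $\sum_{l\le n}h^{(l)}(\xi)(i\eta)^l/l!$, cut off smoothly at $\eta=1$. The $\bar\pa$-derivative of the extension is $O(\eta^n)$. By Stokes' formula and Lemma~\ref{bound}, the first integral on the right of Eq.~\eqref{pair} is at most
\[
C\int_0^1\eta^ne^{-c\eta t_0}d\eta=O(t_0^{-n-1}),
\]
uniformly in $T$. For $n=100$ this is $o(\ep)$.

Since $\hat f$ is supported in $k\ge0$, we can let $h$ approach $\overline{\hat f}$ in $L^2$. We obtain $\|B(T)\|\ge\ep\|\hat f\|-o(\ep)$. Equations \eqref{tr} and \eqref{eig} then give $N(T)\ge2\Im z+\ep^2\|f\|^2-o(\ep^2)$. Together with Eq.~\eqref{N0}, this is Eq.~\eqref{noreturn}.
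\end{proof}

\section{Reflection of solitons on nearly transparent metric graphs}

Consider a tree with finitely many bonds. The incoming bond $1$ is $(-\infty,0]$. On the other bonds, $x$ is the distance from the first vertex. Each vertex $n$, located at $x=x_n$, has one incoming bond $i$ and one or more outgoing bonds $j$. All terminal bonds are semi-infinite. As in Refs.~\cite{Sob,YSEM}, the equation and the vertex conditions are
\be\label{model}
i\pa_t\psi_j+\pa_x^2\psi_j+\beta_j|\psi_j|^2\psi_j=0,\qquad
\alpha_i\psi_i=\alpha_j\psi_j,\qquad
\frac{\pa_x\psi_i}{\alpha_i}=\sum_j\frac{\pa_x\psi_j}{\alpha_j},
\ee
with $\alpha_j,\beta_j>0$. Put
\[
q_j=\sqrt{\beta_j/2}\,\psi_j,\qquad w_j=\beta_1/\beta_j,\qquad c_j=\alpha_j/\sqrt{\beta_j}.
\]
Then $q$ solves Eq.~\eqref{nls} on every bond, with
\be\label{vc}
c_iq_i=c_jq_j,\qquad\frac{w_i}{c_i}\pa_xq_i=\sum_j\frac{w_j}{c_j}\pa_xq_j .
\ee
With $N_j=\int|q_j|^2dx$, the reflection coefficient of Ref.~\cite{YSEM} is $R=N_1/\sum_jw_jN_j$.

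Let the coefficients be $C^1$ functions of a parameter $\ep\ge0$. At $\ep=0$ we require $c_j=1$ on every bond and the sum rule $w_i=\sum_jw_j$ at every vertex. In that case $S(t,x)$, placed on all bonds, is an exact solution. The violation of transparency at vertex $n$ is measured by two numbers,
\be\label{defects}
d_n=\pa_\ep\Big(\sum_jw_j-w_i\Big)\Big|_{\ep=0},\qquad
g_n=\sum_jw_j\,\pa_\ep(c_j-c_i)\Big|_{\ep=0}.
\ee
The first is the defect of the sum rule. The second is the mean defect of the matching $\alpha_j^2=\beta_j$.

The soliton is launched at time $-\tau$. We take $q_1(-\tau)=\chi S(-\tau)$ and $q_j(-\tau)=0$ for $j\ne1$, where $\chi$ is a fixed smooth cutoff equal to one near $-\infty$ and to zero near the vertex. The main result is the following.

\begin{thm}
Fix $a,v>0$. As $\ep\to0$,
\be\label{main}
\sup_{\tau\ge\ln^2\ep}\ \sup_{t\ge\ln^2\ep}\big|R(t)-\Gamma\ep^2\big|=o(\ep^2),
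\ee
where
\be\label{Gamma}
\Gamma=\frac{\pi}{4av^4}\int_0^\infty\Big|\sum_ne^{i\lambda x_n}\big(g_n\lambda^2-d_nP\big)\Big|^2\sech^2\frac{\pi\nu}{2a}\,dk
\ee
and
\[
\lambda=\frac{(k+v/2)^2+a^2}{v},\qquad\nu=\frac{k^2-v^2/4+a^2}{v},\qquad P=\frac{\lambda^2+2kv-2a^2-v^2/2}{3}.
\]
Moreover, for all $t\ge\ep^{-1/50}$ the norm on each semi-infinite bond is constant up to $o(\ep^2)$, and the norm on each finite bond is $o(\ep^2)$.
\end{thm}

The proof has five steps. Constants do not depend on $\ep$ or $\tau$. Scaling to $a=1$ multiplies the time thresholds by a constant, which does not affect the argument.

Let $H_\ep$ be $-\pa_x^2$ with the conditions \eqref{vc}. It is self-adjoint and nonnegative in $L^2$ with the weights $w_j$. The nonlinearity is Lipschitz in $L^2$ on bounded sets of the bondwise $H^1$. The energy method \cite[Chap.~3]{Caz} therefore gives a unique global solution, which conserves $\sum_jw_jN_j$ and $\sum_jw_j\int(|\pa_xq_j|^2-|q_j|^4)\,dx$. By the Gagliardo--Nirenberg inequality, $\|q(t)\|_{H^1}\le C_0$. The initial value lies in the domain $D(H_\ep)$. Gronwall's inequality for time differences then shows that $q$ is locally Lipschitz in $L^2$. Hence $q$ is a strong solution, continuous in $D(H_\ep)$ and $C^1$ in $L^2$, as required in Section II.

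\medskip
\emph{Step 1. The linearized flow.} Let $\cP_\ep(t,s)$ be the propagator of $L\phi=0$ on the graph with the conditions \eqref{vc}. We claim that
\be\label{poly}
\|\cP_\ep(t,s)\|\le C\br t\br s .
\ee
On each terminal bond $j\ne1$ fix a smooth cutoff $\chi_j$ that vanishes near the vertex and equals one far from it. Define
\[
\cE\phi=\phi+\sum_j\chi_jK(\chi_j\phi).
\]
This operator does not change $\phi$ near the vertices. Suppose $\phi(t)\in D(H_\ep)$ and $L\phi=F$. Equation \eqref{inter} can be written as $(\pa_t-i\pa_x^2)K=KL-iW$. Consequently $(\pa_t+iH_\ep)\cE\phi$ is the sum of $\cE F$, the term $i(1-\sum_j\chi_j^2)W\phi$, and terms in which $K$ is composed with a commutator $[\pa_x^2,\chi_j]$. The commutators are first-order operators supported at distance $vt-O(1)$ behind the soliton. By the localization of $K$, $S$ and $Y_l$, for $t\ge0$,
\be\label{glue}
\|(\pa_t+iH_\ep)\cE\phi\|+\br t^{-1}\sum_{j,l}|\pa_t\Lambda_l(\chi_j\phi)|\le Ce^{-ct}\|\phi\|+C\|F\| .
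\ee
Localization also shows that $\chi_j\cE\phi-E(\chi_j\phi)$ and $(1-\sum_j\chi_j)(\cE\phi-\phi)$ are $O(e^{-ct}\|\phi\|)$.

Put $Q=\|\cE\phi\|+\sum_{j,l}|\Lambda_l(\chi_j\phi)|$. By Lemma~\ref{complete} there is a fixed $t_*$ such that $\|\phi\|\le C\br tQ$ for $t\ge t_*$. Also $Q\le C\br t\|\phi\|$. When $F=0$, Eq.~\eqref{glue} and Gronwall's inequality give $Q(t)\le CQ(s)$ for $s,t\ge t_*$. This proves Eq.~\eqref{poly} for such times. For $s,t\le-t_*$ use the same argument on bond $1$, after complex conjugation and the reflection $(t,x)\to(-t,-x)$. On $[-t_*,t_*]$ the propagator is bounded because $W$ is bounded. Composing the three ranges proves the claim.

\medskip
\emph{Step 2. The collision.} Let $\vartheta$ be a smooth cutoff of short support, equal to one near zero. On each outgoing bond $j$ of each vertex $n$ set
\be\label{zeta}
\ep\zeta=\vartheta(x-x_n)\Big[\Big(\frac{c_i}{c_j}-1\Big)S(t,x_n)+(\kappa_n-1)(x-x_n)S_x(t,x_n)\Big],\qquad
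\kappa_n=\frac{w_i/c_i}{\sum_jw_j/c_j},
\ee
and set $\zeta=0$ on bond $1$. Then $S+\ep\zeta$ satisfies Eq.~\eqref{vc}. The function $\zeta$ and its bondwise derivatives are $O(e^{-v|t|})$, and they have limits as $\ep\to0$. Define
\[
\rho_\ep(t)=-\int_{-\infty}^t\cP_\ep(t,s)L\zeta(s)\,ds,\qquad\phi=\zeta+\rho_\ep,\qquad r=q-S-\ep\phi .
\]
By Eq.~\eqref{poly}, $\|\phi\|\le C\omega(t)$, where $\omega=e^{vt/2}$ for $t\le0$ and $\omega=1+t$ for $t\ge0$.

The remainder $r$ satisfies Eq.~\eqref{vc}, and $\|r(-\tau)\|\le C\tau^2e^{-v\tau}$. The $H^1$ bound gives
\[
\|Lr\|\le C\|q-S\|_{L^\infty}\|q-S\|\le C\|q-S\|^{3/2}.
\]
As long as $\|r\|\le\ep\omega$, Duhamel's formula and $\tau\ge\ln^2\ep$ yield
\[
\|r(t)\|\le C\br t\Big[\tau^3e^{-v\tau}+\ep^{3/2}\int_{-\tau}^t\br s\,\omega^{3/2}ds\Big]\le C\ep^{3/2}\omega(t)\,(1+\max(t,0))^{7/2}.
\]
By continuity, this bound holds up to $t_0=\ep^{-1/50}$. Thus
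\be\label{exp}
q=S+\ep\phi+r,\qquad\|\phi\|\le C\br t,\qquad\|r\|\le C\ep^{7/5}\qquad(0\le t\le t_0).
\ee

\medskip
\emph{Step 3. The emitted wave.} For every $h\in L^2$,
\be\label{TK}
\sup_{|t|\le t_0}\|(e^{-itH_\ep}-e^{-itH_0})h\|\to0 .
\ee
By density it suffices to take $h\in D(H_0^2)$. The vertex values of $e^{-itH_0}h$ and of its $x$-derivative are then bounded, together with their time derivatives. A correction of size $O(\ep)$, of the type \eqref{zeta}, puts this function in $D(H_\ep)$. Duhamel's formula bounds the difference in Eq.~\eqref{TK} by $C\ep\br t$.

By Eq.~\eqref{TK} and the Dyson series, $\cP_\ep(t,s)\to\cP_0(t,s)$ strongly. By Eq.~\eqref{poly} and dominated convergence, $\rho_\ep(t_1)\to\rho_0(t_1)$ for each fixed $t_1$. Equation \eqref{glue} gives, uniformly in $\ep\ge0$ and $t\ge t_1\ge0$,
\[
\cE\rho_\ep(t)=e^{-i(t-t_1)H_\ep}\cE\rho_\ep(t_1)+O(e^{-ct_1}).
\]
In particular $f=\lim_{t\to\infty}e^{itH_0}\cE\rho_0(t)$ exists. Letting first $\ep\to0$ and then $t_1\to\infty$, we obtain
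\be\label{free}
\cE\phi(t)=e^{-itH_0}f+o(1)\qquad\text{uniformly for }\ln^2\ep\le t\le t_0 .
\ee

On each bond $j$, the function $e^{-itH_0}f$ is the restriction of a free solution $e^{it\pa_x^2}f_j$ with $f_j\in L^2(\R)$. To see this we use a decomposition like that of Ref.~\cite{NS}. Let $\Pi_jh(x)$ be the mean of $h$, with the weights $w$ at $\ep=0$, over the points with coordinate $x$ in the subtree that begins with bond $j$. By the sum rule, the total weight of these points does not depend on $x$. If $h$ solves the free equation on the graph, then $\Pi_1h$ solves it on $\R$. At vertex $n$, the difference $\Pi_jh-\Pi_ih$ solves it on $x>x_n$ and vanishes at $x_n$, so it extends to $\R$ by odd reflection. Adding these differences along the path from bond $1$ to bond $j$ gives $\Pi_jh$, which equals $h$ on bond $j$.

As $t\to\infty$, a free solution on $\R$ tends to zero in $L^2$ on bounded intervals. Its part on a right half-line approaches its positive-frequency part, and its part on a left half-line approaches its negative-frequency part. Note that $\cE\phi=\phi$ on bond $1$ and on the finite bonds. Equations \eqref{exp} and \eqref{free} therefore give, for $\ln^2\ep\le t\le t_0$,
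\be\label{N1}
N_1(t)=\frac{\ep^2}{2\pi}\int_{-\infty}^0|\hat f_1|^2dk+o(\ep^2),
\ee
and $N_j(t)=o(\ep^2)$ on the finite bonds.

\medskip
\emph{Step 4. All later times.} Consider a terminal bond $j\ne1$, and extend $\phi_j(t_0)$ by zero to $\R$. By localization, $E\phi_j$ differs by $o(1)$ from the zero extension of $(\cE\phi)_j$. So the hypotheses of the Proposition hold, with the positive-frequency part of $f_j$. The fixed shift of the origin to $x_n$ plays no role. After the reflection $x\to-x$, the hypotheses also hold on bond $1$, without a soliton.

Hence $N_j(T)-N_j(t_0)\ge-o(\ep^2)$ on every semi-infinite bond, uniformly in $T\ge t_0$. The same inequality holds on the finite bonds, because there $N_j(t_0)=o(\ep^2)$. But $\sum_jw_j[N_j(T)-N_j(t_0)]=0$. Each difference is therefore $o(\ep^2)$. This proves the last assertion of the Theorem and extends Eq.~\eqref{N1} to all $t\ge\ln^2\ep$.

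\medskip
\emph{Step 5. The reflected spectrum.} Set $\ep=0$ and $\sigma=\Pi_1\zeta$. The mean $\Pi_1\rho_0$ solves $L\Pi_1\rho_0=-L\sigma$ on $\R$, where $L\sigma$ is computed away from the points $x_n$. On $x<0$ the function $E\Pi_1\rho_0$ differs from $\rho_0$ by $o(1)$ as $t\to\infty$. By Eq.~\eqref{inter}, for $k<0$,
\[
\hat f_1(k)=-\iint(X\,L\sigma-Z\,\overline{L\sigma})\,dx\,dt .
\]
From Eqs.~\eqref{defects} and \eqref{zeta}, vertex $n$ contributes the jumps $[\sigma]=-g_nS$ and $[\sigma_x]=(g_n-d_n)S_x$. Integration by parts, with the adjoint system for $X$ and $Z$, leaves only these jumps:
\begin{align}
\hat f_1&=-i\sum_n\int\big(X[\sigma_x]-X_x[\sigma]+Z[\bar\sigma_x]-Z_x[\bar\sigma]\big)dt\nonumber\\
&=i\sum_n\int\big\{d_n(XS_x+Z\bar S_x)-g_n\pa_x(XS+Z\bar S)\big\}_{x=x_n}dt .\label{f1}
\end{align}
In this step $\lambda$, $\nu$ and $P$ denote the functions of the Theorem evaluated at $-k$. Then $\lambda=(p^2+1)/v$, $\nu=p+\lambda$, and $P=\lambda^2/3-v^2/2-2pv/3-2/3$. With $\Phi=(p+i)^{-2}e^{i(\lambda x-\nu y)}\sech y$ we have
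\begin{align*}
XS+Z\bar S&=\Phi\,[(p-i\theta)^2+1-\theta^2],\\
XS_x+Z\bar S_x&=\Phi\,[(iv/2-\theta)(p-i\theta)^2-(iv/2+\theta)(1-\theta^2)].
\end{align*}
At fixed $x$, $\int dt=v^{-1}\int dy$. For $l=0,1,2,3$, the integral $\int e^{-i\nu y}\theta^l\sech y\,dy$ equals $\pi\sech(\pi\nu/2)$ times
\[
1,\qquad-i\nu,\qquad(1-\nu^2)/2,\qquad-i\nu(5-\nu^2)/6 .
\]
Substituting these values turns the first bracket into $\lambda^2$ and the second into $i\lambda P$. Equation \eqref{f1} becomes
\be
\hat f_1(k)=\frac{\pi\lambda\sech(\pi\nu/2)}{v(p+i)^2}\sum_ne^{i\lambda x_n}(g_n\lambda^2-d_nP).
\ee
We have $|p+i|^2=v\lambda$, and the total norm is $2+O(\ep^\infty)$. Inserting this in Eq.~\eqref{N1}, replacing $k$ by $-k$ and restoring $a$ gives Eqs.~\eqref{main} and \eqref{Gamma}. \qed

\medskip
We now draw some consequences. The functions $e^{i\lambda(k)x}$ with different $x$ are linearly independent over the polynomials in $k$, and $\lambda^2$ is not proportional to $P$. Hence $\Gamma=0$ if and only if
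\[
\sum_{n:\,x_n=x}d_n=\sum_{n:\,x_n=x}g_n=0\qquad\text{for every }x .
\]
This criterion does not involve the soliton. Defects at the same distance from the input can cancel at this order. Defects at different distances cannot, for any amplitude or speed.

For a star graph with $\alpha_j^2=\beta_j$, the setting of Ref.~\cite{YSEM}, take
\[
\ep=\beta_1\sum_{j\ge2}\frac1{\beta_j}-1 .
\]
Then $d=1$ and $g=0$; negative $\ep$ is covered by $d=-1$. The reflection coefficient has a nondegenerate quadratic minimum at the sum rule, with
\be\label{star}
\Gamma=\frac{\pi}{4av^4}\int_0^\infty P^2\sech^2\frac{\pi\nu}{2a}\,dk>0 .
\ee
For $v\gg a$ the integral concentrates at $k=v/2$, where $P\simeq v^2/2$. For $v\ll a$ it concentrates at $k=O(\sqrt{av})$, where $P\simeq a^4/(3v^2)$. This gives
\[
\Gamma\to\frac14\quad(v/a\to\infty),\qquad\Gamma\sim\frac{\pi}{18}\Big(\frac av\Big)^{15/2}e^{-\pi a/v}\quad(v/a\to0).
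\]
The first limit agrees with the linear reflection coefficient $\ep^2/(2+\ep)^2$. In both limits $\ep$ is sent to zero first.

Finally, suppose the $\beta_j$ of a star graph violate the sum rule, with $d=1$, and the $\alpha_j$ are free. No choice of $g$ makes $\Gamma$ vanish, but the usual choice $\alpha_j^2=\beta_j$ can be improved. Impose instead $1/\alpha_1^2=\sum_{j\ge2}1/\alpha_j^2$, which gives $g=1/2$. Then
\[
\frac{\lambda^2}{2}-P=\frac{(\nu^2+a^2)(\lambda+2k+4v)}{6\lambda},
\]
and $\int_\R(1+s^2)^2\sech^2(\pi s/2)\,ds=128/(15\pi)$. Hence
\[
\Gamma\sim\frac{32}{15}\Big(\frac av\Big)^4\qquad(v/a\to\infty),
\]
in place of the limit $1/4$.

\section{Conclusions}

We have determined the backscattering of a soliton on a nearly transparent tree to leading order in the violation of the sum rule. The reflection coefficient is $\Gamma\ep^2+o(\ep^2)$, with the explicit coefficient \eqref{Gamma}, and it keeps this value for all later times. Small errors in the coefficients therefore cause no cumulative loss at this order. The formula gives the tolerance of a junction for each amplitude and speed, and it shows that retuning the vertex weights suppresses the reflection of fast solitons by a factor of order $(a/v)^4$.

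The result is asymptotic in $\ep$ at fixed speed, and we make no claim of uniformity as $v\to0$. It also leaves out graphs with loops. A loop can support linear bound states, which may store a norm of order $\ep^2$ and release it later, so the balance in Step 4 would have an additional term. The estimates of Section II do not depend on the vertex conditions, and they remain available for such graphs.

\begin{thebibliography}{99}
\bibitem{Sob} Z. Sobirov, D. Matrasulov, K. Sabirov, S. Sawada, and K. Nakamura, Phys. Rev. E \textbf{81}, 066602 (2010).
\bibitem{KP} A. Kairzhan and D. E. Pelinovsky, \emph{Spectral stability of shifted states on star graphs}, arXiv:1710.01178.
\bibitem{KPG} A. Kairzhan, D. E. Pelinovsky, and R. H. Goodman, \emph{Drift of spectrally stable shifted states on star graphs}, arXiv:1902.03612.
\bibitem{YSEM} J. R. Yusupov, K. K. Sabirov, M. Ehrhardt, and D. U. Matrasulov, \emph{Transparent nonlinear networks}, arXiv:1903.04250.
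\bibitem{Akr} M. Akramov, J. Yusupov, M. Ehrhardt, H. Susanto, and D. Matrasulov, \emph{Transparent PT-symmetric nonlinear networks}, arXiv:2408.03709.
\bibitem{Heat} J. Matrasulov, J. Yusupov, and M. Ehrhardt, \emph{Transparent boundary conditions for the heat equation on metric graphs}, arXiv:2608.12937.
\bibitem{GNN} B. Gu, C. Norton, and A. Nachbin, \emph{Source-induced reflection in balanced shallow-water networks}, arXiv:2607.02581.
\bibitem{HMZ} J. Holmer, J. Marzuola, and M. Zworski, Commun. Math. Phys. \textbf{274}, 187 (2007).
\bibitem{ACFN} R. Adami, C. Cacciapuoti, D. Finco, and D. Noja, Rev. Math. Phys. \textbf{23}, 409 (2011).
\bibitem{CN} M. Caliaro and D. Noja, \emph{Confinement and orbital stability of solitons of the NLS equation on metric graphs}, arXiv:2603.09775.
\bibitem{DP} P. Deift and J. Park, \emph{Long-time asymptotics for solutions of the NLS equation with a delta potential and even initial data}, arXiv:1006.4909.
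\bibitem{KM} Yu. S. Kivshar and B. A. Malomed, Rev. Mod. Phys. \textbf{61}, 763 (1989).
\bibitem{Kaup} D. J. Kaup, Phys. Rev. A \textbf{42}, 5689 (1990).
\bibitem{KKC} Yu. S. Kivshar, A. M. Kosevich, and O. A. Chubykalo, Phys. Rev. A \textbf{41}, 1677 (1990).
\bibitem{FIS} A. S. Fokas, A. R. Its, and L.-Y. Sung, Nonlinearity \textbf{18}, 1771 (2005).
\bibitem{FT} L. D. Faddeev and L. A. Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons} (Springer, Berlin, 1987), Part I, Chap. I.
\bibitem{Robin} \emph{Near integrability and long time asymptotics for the focusing NLS non-homogeneous Robin problem}, arXiv:2612.50761.
\bibitem{FS} C. Fefferman and E. M. Stein, Acta Math. \textbf{129}, 137 (1972).
\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations} (AMS, Providence, 2003).
\bibitem{NS} K. Naimark and M. Solomyak, Proc. London Math. Soc. \textbf{80}, 690 (2000).
\end{thebibliography}

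\end{document}
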